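\documentclass[10pt,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\onecolumn
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vhs}{\hat{\mathbf{s}}}
\newcommand{\vty}{\tilde{\mathbf{y}}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\veta}{\boldsymbol{\eta}}
\newcommand{\vsig}{\boldsymbol{\sigma}}
\newcommand{\vom}{\boldsymbol{\omega}}
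\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\vzeta}{\boldsymbol{\zeta}}
\newcommand{\hS}{\hat{\Sigma}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Feedback Capacity Formula\\ for MIMO Gaussian Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sabag, Kostina and Hassibi expressed the feedback capacity of a multiple-input multiple-output (MIMO) channel with state-space Gaussian noise as a log-determinant program with two linear matrix inequalities. We give a short proof of their theorem in its full generality, unstable noise included. Their second inequality says that one covariance matrix dominates another. In the converse, it holds for the estimation errors of an arbitrary code, because an observation cannot increase an error covariance. In the achievability, it lets the encoder split a Gaussian vector into two independent parts. Repeating this split realizes any feasible point of the program by a time-invariant policy that is stationary from its first step. The proof needs no reduction to Gaussian inputs, no Riccati recursion at the decoder, and no detectability or tightness property of an optimizer.
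\end{abstract}

\section{Introduction}
This paper is about the channel
\begin{align}\label{eq:channel}
\vy_i=\Lambda\vx_i+\vz_i,
\end{align}
used with noiseless feedback under a power constraint. The matrix $\Lambda$ is fixed, and the noise is produced by a linear system with white Gaussian disturbances,
\begin{align}\label{eq:noise}
\vs_{i+1}=F\vs_i+G\vw_i,\qquad \vz_i=H\vs_i+\vv_i.
\end{align}
The matrix $F$ may be unstable, and neither terminal observes $\vs_i$.

For scalar channels with Gaussian noise, Cover and Pombra \cite{CP} described the feedback capacity through a sequence of log-determinant problems of growing dimension. For \eqref{eq:channel}--\eqref{eq:noise}, Sabag, Kostina and Hassibi \cite{SKH} replaced this sequence by one finite-dimensional convex program with two linear matrix inequalities (LMIs). Their result is Theorem~\ref{th:main} below. Our contribution is a simpler proof of it.

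The formula builds on the state-space policies of Yang, Kav\v{c}i\'c and Tatikonda \cite{YKT}, on Kim's theory for stationary noise \cite{Kim}, and on Gattami's use of LMIs \cite{Gattami}. Rawat and Elia \cite{RE} concurrently treated stable noise with intersymbol interference (ISI). The converse in \cite{SKH} reduces the problem to a family of linear Gaussian policies, derives the decoder's Riccati recursion, relaxes it, and averages over time. The achievability fixes a feedback gain and invokes a convergence theorem for that recursion. It then has to arrange three things: a suitable initial condition, equality in the relaxed Riccati constraint, and detectability of a pair of matrices built from the optimizer. In the extensions to ISI \cite{SKH2} and to LQG control systems \cite{RS}, tightness of the bound was obtained under additional conditions. Jahangiri and Talebi \cite{JT} removed these conditions, and their theorem contains the formula of \cite{SKH}. They force the independent input component to have covariance at least $\varepsilon I$, prove Riccati equality, detectability and convergence for the perturbed program, and let $\varepsilon\to0$. For scalar channels with stable $F$, Fay and Sabag \cite{FS} start from the formula and construct an explicit Schalkwijk--Kailath scheme from a Riccati-tight optimizer.

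We avoid the decoder's Riccati recursion altogether. The encoder keeps a Gaussian vector whose covariance is exactly the chosen feasible point. After each channel use, the second LMI allows it to draw a new vector with the same covariance, leaving a remainder that is independent of the new vector. The remainders are i.i.d., and the channel output is a causal function of them. Conditioning on the past remainders then gives the required entropy bound at every time. This works for every feasible point, whether or not it is optimal, singular or Riccati-tight. To our knowledge, this argument has not been used for the problem before.

The other ingredients have precedents. The time averaging in the converse is that of \cite{SKH}; we apply it directly to the error covariances of a code. The factored form of the second LMI appears in \cite{JT,FS}, and noise whitening is used in \cite{YKT}. Steering the whitened state with a few initial inputs is the embedding phase of \cite{FS}. The Gaussian random code is that of \cite{CP}, analyzed with Shannon's threshold decoder \cite{Shannon}; we include the analysis, so no coding theorem is quoted. Our treatment of the slack in the LMI is similar in spirit to the virtual sensor with which Tanaka \emph{et al.} \cite{TKPM} realize a Riccati inequality in rate-distortion theory.

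Section~\ref{sec:setting} fixes the model, and Section~\ref{sec:main} states the theorem. Section~\ref{sec:policy} constructs the policy. Section~\ref{sec:outline} reduces the theorem to a few lemmas, which are proved in Section~\ref{sec:proofs}.

\section{Setting and Preliminaries}\label{sec:setting}
Logarithms are natural, $\|\cdot\|$ is the Euclidean or operator norm, $\rho(\cdot)$ is the spectral radius, and $\dagger$ marks the pseudo-inverse. For square-integrable $\va$, we write $\cov(\va|\vb)$ for the deterministic matrix $\cov(\va-\E[\va|\vb])$. We use two standard facts, valid for any joint distribution:
\begin{align}\label{eq:facts}
\cov(\va|\vb,\vc)\preceq\cov(\va|\vb),\qquad h(\va|\vb)\le\tfrac12\log\det\big(2\pi e\cov(\va|\vb)\big).
\end{align}

\subsection{The setting}
In \eqref{eq:channel}--\eqref{eq:noise}, $\vx_i\in\mathbb R^m$, $\vy_i\in\mathbb R^p$ and $\vs_i\in\mathbb R^d$. The pairs $(\vw_i,\vv_i)$ are i.i.d.\ zero-mean Gaussian with $\cov(\vw_i)=W$, $\cov(\vv_i)=V$ and $\E[\vw_i\vv_i^T]=L$. They are independent of $\vs_1\sim N(0,\Sigma_1)$.

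A code of length $n$ has a uniform message $\theta\in\Theta$ independent of the noise, inputs $\vx_i$ that are functions of $(\theta,\vy^{i-1})$, and a decoder that observes $\vy^n$. Its rate is $\frac1n\log|\Theta|$, and it must satisfy $\sum_{i=1}^n\E\|\vx_i\|^2\le nP$. The feedback capacity $C_{fb}(P)$ is the supremum of the rates attainable with average error probability tending to zero. By induction on $i$, the pairs $(\theta,\vy^{i-1})$ and $(\theta,\vz^{i-1})$ determine each other. In particular, the encoder knows the past noise.

\subsection{The innovations of the noise}
Let $\vhs_i=\E[\vs_i|\vz^{i-1}]$ and $\Sigma_i=\cov(\vs_i-\vhs_i)$. The Kalman filter \cite[Ch.~9]{KSH} gives
\begin{align}\label{eq:kalman}
\vhs_{i+1}=F\vhs_i+K_{p,i}\ve_i,\qquad \vz_i=H\vhs_i+\ve_i,\qquad\vhs_1=0,
\end{align}
where $\ve_i\sim N(0,\Psi_i)$ is independent of $\vz^{i-1}$, and
\begin{align}\label{eq:riccati}
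\Psi_i=H\Sigma_iH^T+V,\qquad K_{p,i}=(F\Sigma_iH^T+GL)\Psi_i^{-1},\qquad
\Sigma_{i+1}=F\Sigma_iF^T+GWG^T-K_{p,i}\Psi_iK_{p,i}^T.
\end{align}

\subsection{The steady state}
\begin{assumption}\label{as}
Each $\Psi_i$ is positive definite, and $\Sigma_i$ converges to a stabilizing fixed point $\Sigma$ of \eqref{eq:riccati}. That is, $\Psi\triangleq H\Sigma H^T+V\succ0$, and $K_p\triangleq(F\Sigma H^T+GL)\Psi^{-1}$ satisfies $\rho(F-K_pH)<1$.
\end{assumption}
This is the setting of \cite{SKH}. There, detectability and unit-circle controllability conditions on the noise model guarantee that a stabilizing fixed point exists, while $\Psi_i\succ0$ and $\Sigma_i\to\Sigma$ are assumed. We need those conditions only through Assumption~\ref{as}.

\section{Main Result and Discussion}\label{sec:main}
\begin{theorem}[Sabag, Kostina and Hassibi \cite{SKH}]\label{th:main}
Under Assumption~\ref{as}, the channel \eqref{eq:channel}--\eqref{eq:noise} has feedback capacity
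\begin{align}
C_{fb}(P)=\max_{\Pi,\hS,\Gamma}\ \ &\tfrac12\log\det\Psi_Y-\tfrac12\log\det\Psi\label{eq:program}\\
\text{s.t.}\ \ &\Psi_Y=\Lambda\Pi\Lambda^T+H\hS H^T+\Lambda\Gamma H^T+H\Gamma^T\Lambda^T+\Psi,\nonumber\\
&\begin{pmatrix}\Pi&\Gamma\\ \Gamma^T&\hS\end{pmatrix}\succeq0,\qquad\Tr\Pi\le P,\nonumber\\
&\begin{pmatrix}F\hS F^T+K_p\Psi K_p^T-\hS&F(\Gamma^T\Lambda^T+\hS H^T)+K_p\Psi\\
(\Lambda\Gamma+H\hS)F^T+\Psi K_p^T&\Psi_Y\end{pmatrix}\succeq0,\nonumber
\end{align}
where $\Pi\in\mathbb R^{m\times m}$, $\hS\in\mathbb R^{d\times d}$ and $\Gamma\in\mathbb R^{m\times d}$.
\end{theorem}

We work with a factored form of this program. Put
\begin{align*}
S=\begin{pmatrix}\Pi&\Gamma\\ \Gamma^T&\hS\end{pmatrix},\qquad
T=\begin{pmatrix}0&F\\ \Lambda&H\end{pmatrix},\qquad
T_y=\begin{pmatrix}\Lambda&H\end{pmatrix},\qquad
D=\begin{pmatrix}K_p\\ I\end{pmatrix}.
\end{align*}
The objective and the matrix in the second LMI are, respectively,
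\begin{align*}
\varphi(S,\Psi)&\triangleq\tfrac12\log\det(T_yST_y^T+\Psi)-\tfrac12\log\det\Psi,\\
\Omega(S,\Psi)&\triangleq TST^T+D\Psi D^T-\diag(\hS,0).
\end{align*}
If the input and the state have joint covariance $S$, then $TST^T+D\Psi D^T$ is the joint covariance of the next state and the output. The second LMI asks that this matrix dominate $\diag(\hS,0)$. Both halves of the proof rest on this reading.

Finally, let $A=F-K_pH$, $B=-K_p\Lambda$ and $U=\begin{pmatrix}I&-K_p\end{pmatrix}$. Then
\begin{align}\label{eq:U}
UT=\begin{pmatrix}B&A\end{pmatrix},\qquad UD=0,\qquad\rho(A)<1.
\end{align}

\section{The Inputs Distribution}\label{sec:policy}
\subsection{Whitening the channel}
The decoder and the encoder can run, respectively, the time-invariant filters
\begin{align*}
\vq^y_{i+1}=A\vq^y_i+K_p\vy_i,\qquad\vq^z_{i+1}=A\vq^z_i+K_p\vz_i,\qquad\vq^y_1=\vq^z_1=0.
\end{align*}
Their residuals are $\bar\vy_i=\vy_i-H\vq^y_i$ and $\bar\vz_i=\vz_i-H\vq^z_i$. With $\vxi_i=\vq^z_i-\vq^y_i$, subtraction gives
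\begin{align}\label{eq:whitened}
\vxi_{i+1}=A\vxi_i+B\vx_i,\qquad\bar\vy_i=\Lambda\vx_i+H\vxi_i+\bar\vz_i,\qquad\vxi_1=0.
\end{align}
The state $\vxi_i$ is driven by the inputs alone. The noise $\bar\vz_i$ is nearly white after a transient (Lemma~\ref{lem:noise}). We therefore design the policy for the channel
\begin{align}\label{eq:ideal}
\vxi_{i+1}=A\vxi_i+B\vx_i,\qquad\vty_i=\Lambda\vx_i+H\vxi_i+\veta_i,
\end{align}
where the $\veta_i$ are i.i.d.\ $N(0,\Psi')$ for some $\Psi'\succeq\Psi$, and the encoder knows $\veta^{i-1}$ at time $i$.

\subsection{A stationary policy for every feasible point}
Let $S$ be feasible for \eqref{eq:program}. Since $\Omega(S,\Psi')\succeq\Omega(S,\Psi)\succeq0$, we can take independent vectors
\begin{align*}
\vu=\begin{pmatrix}\vx\\ \vsig\end{pmatrix}\sim N(0,S),\qquad\vom\sim N\big(0,\Omega(S,\Psi')\big).
\end{align*}
By the definition of $\Omega$,
\begin{align}\label{eq:split}
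\va\triangleq\begin{pmatrix}\vsig\\0\end{pmatrix}+\vom\ \sim\ N\big(0,\,TST^T+D\Psi'D^T\big).
\end{align}
Regress $\vu$ on $\va$, that is, write
\begin{align}\label{eq:regress}
\vu=J\va+\vm,\qquad\vm\sim N(0,M)\text{ independent of }\va.
\end{align}
Such matrices $J$ and $M$ exist for any jointly Gaussian zero-mean pair, singular or not.

Now let $\vm_1\sim N(0,S)$ and $\vm_2,\vm_3,\ldots\sim N(0,M)$ be independent of each other and of the noise. This sequence will be the codeword. The policy is
\begin{align}\label{eq:policy}
\vu_1=\vm_1,\qquad\vu_{i+1}=J(T\vu_i+D\veta_i)+\vm_{i+1},\qquad\vu_i=\begin{pmatrix}\vx_i\\ \vsig_i\end{pmatrix}.
\end{align}
The encoder transmits $\vx_i$ and keeps $\vsig_i$ in memory.

\begin{lemma}[The policy]\label{lem:policy}
If \eqref{eq:policy} is used on the channel \eqref{eq:ideal} with $\vxi_1=\vsig_1$, then $\vx_i\sim N(0,\Pi)$ for all $i$, and
\begin{align*}
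I(\vm^n;\vty^n)\ge n\,\varphi(S,\Psi')\qquad\text{for all }n.
\end{align*}
\end{lemma}

\section{Proof of the Main Result}\label{sec:outline}
The proof has three parts: a bound on the constraint set, the converse, and the conversion of the policy \eqref{eq:policy} into a code.

\subsection{The constraint set}
For $\delta\ge0$, let
\begin{align*}
\mathcal S_\delta=\{S\succeq0:\ \Tr\Pi\le P,\ \Omega(S,\Psi)\succeq-\delta I\}.
\end{align*}
The feasible set of \eqref{eq:program} is $\mathcal S_0$, and it contains $S=0$. Let $\mathcal C=\begin{pmatrix}A^{d-1}B&\cdots&AB&B\end{pmatrix}$.

\begin{lemma}[Compactness and reachability]\label{lem:set}
Each $\mathcal S_\delta$ is compact. If $S\in\mathcal S_0$, then $\range(\hS)\subseteq\range(\mathcal C)$.
\end{lemma}
The first statement gives the maximum in \eqref{eq:program} and a limit point in the converse. The second lets the encoder meet the initial condition of Lemma~\ref{lem:policy} with $d$ channel uses.

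\subsection{Upper bound}
\begin{lemma}[Converse]\label{lem:upper}
Every achievable rate is at most $\varphi(S,\Psi)$ for some $S\in\mathcal S_0$.
\end{lemma}

\subsection{Lower bound}
If $\Sigma_1=\Sigma$, the noise in \eqref{eq:whitened} is exactly white. The next lemma handles every other initial covariance.
\begin{lemma}[The residual noise]\label{lem:noise}
For each $\epsilon>0$, all sufficiently large $t$ satisfy
\begin{align*}
\cov(\bar\vz_{t+1},\ldots,\bar\vz_{t+n})\preceq I_n\otimes(\Psi+\epsilon I)\qquad\text{for all }n.
\end{align*}
\end{lemma}

\begin{lemma}[Achievability]\label{lem:lower}
Every $S\in\mathcal S_0$ satisfies $C_{fb}(P)\ge\varphi(S,\Psi)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The continuous function $\varphi(\cdot,\Psi)$ attains its maximum on $\mathcal S_0$ by Lemma~\ref{lem:set}. Lemmas~\ref{lem:upper} and~\ref{lem:lower} show that this maximum equals $C_{fb}(P)$.
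\end{proof}

\section{Proofs of the Lemmas}\label{sec:proofs}
\begin{proof}[Proof of Lemma~\ref{lem:policy}]
Define $\va_i$ and the remainder $\vom_i$ by
\begin{align}\label{eq:remainder}
\va_i=T\vu_i+D\veta_i=\begin{pmatrix}\vsig_{i+1}\\0\end{pmatrix}+\vom_i.
\end{align}
We claim that $\vu_i,\vom_1,\ldots,\vom_{i-1}$ are independent, with $\vu_i$ distributed as $\vu$ and each $\vom_j$ as $\vom$. This is true for $i=1$; suppose it is true for $i$. The vectors $\veta_i$ and $\vm_{i+1}$ are independent of each other and of $(\vu_i,\vom^{i-1})$. By \eqref{eq:split}, the pair $(\va_i,\vm_{i+1})$ therefore has the law of $(\va,\vm)$, and it is independent of $\vom^{i-1}$. The linear map that sends $(\va,\vm)$ to $(\vu,\vom)$ through \eqref{eq:split}--\eqref{eq:regress} sends $(\va_i,\vm_{i+1})$ to $(\vu_{i+1},\vom_i)$. So $(\vu_{i+1},\vom_i)$ has the law of the independent pair $(\vu,\vom)$, and it is independent of $\vom^{i-1}$. This proves the claim, and in particular $\vx_i\sim N(0,\Pi)$.

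Let $\vnu_i\sim N(0,T_yST_y^T+\Psi')$ be the last $p$ coordinates of $\vom_i$. Multiply \eqref{eq:remainder} by $U$, using \eqref{eq:U}, and also read off its lower block:
\begin{align*}
B\vx_i+A\vsig_i=\vsig_{i+1}+U\vom_i,\qquad\Lambda\vx_i+H\vsig_i+\veta_i=\vnu_i.
\end{align*}
Subtracting these from \eqref{eq:ideal}, we find that $\vmu_i\triangleq\vxi_i-\vsig_i$ obeys
\begin{align}\label{eq:mu}
\vmu_{i+1}=A\vmu_i+U\vom_i,\qquad\vty_i=H\vmu_i+\vnu_i,\qquad\vmu_1=0.
\end{align}
Thus $\vmu_i$ and $\vty^{i-1}$ are functions of $\vom^{i-1}$, while $\vnu_i$ is independent of $\vom^{i-1}$. Hence
\begin{align*}
h(\vty_i|\vty^{i-1})\ge h(\vty_i|\vom^{i-1})=h(\vnu_i).
\end{align*}
Given $\vm^n$, the output $\vty_i$ is $\veta_i$ plus an affine function of $\veta^{i-1}$, so $h(\vty^n|\vm^n)=h(\veta^n)$. Therefore
\begin{align*}
I(\vm^n;\vty^n)\ge\sum_{i=1}^n\big(h(\vnu_i)-h(\veta_i)\big)=n\,\varphi(S,\Psi').\tag*{\qedhere}
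\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:set}]
Let $S\in\mathcal S_\delta$ and $a\in\mathbb R^d$. Evaluate the quadratic form of $\Omega(S,\Psi)+\delta I\succeq0$ at $U^Ta$. By \eqref{eq:U},
\begin{align*}
\|\hS^{1/2}a\|^2\le\left\|S^{1/2}\begin{pmatrix}B^Ta\\A^Ta\end{pmatrix}\right\|^2+\delta\|U^Ta\|^2.
\end{align*}
The triangle inequality and $\Pi\preceq PI$ give
\begin{align*}
\|\hS^{1/2}a\|\le\|\hS^{1/2}A^Ta\|+\sqrt P\,\|B^Ta\|+\sqrt\delta\,\|U^Ta\|.
\end{align*}
Since $\rho(A)<1$, iterating yields the convergent bound
\begin{align}\label{eq:series}
\|\hS^{1/2}a\|\le\sum_{j\ge0}\Big(\sqrt P\,\|(A^jB)^Ta\|+\sqrt\delta\,\|(A^jU)^Ta\|\Big).
\end{align}
So $\Tr S\le P+\Tr\hS$ is bounded on the closed set $\mathcal S_\delta$, which is therefore compact. If $\delta=0$ and $\mathcal C^Ta=0$, every term in \eqref{eq:series} vanishes by the Cayley--Hamilton theorem. Thus $\ker\mathcal C^T\subseteq\ker\hS$, which is the range inclusion.
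\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Take any code of length $n$, and define
\begin{align*}
S_i=\cov\left(\begin{pmatrix}\vx_i\\ \vhs_i\end{pmatrix}\middle|\,\vy^{i-1}\right),\quad
\hS_i=\cov(\vhs_i|\vy^{i-1}),\quad
\bar S_n=\frac1n\sum_{i=1}^nS_i,\quad
D_i=\begin{pmatrix}K_{p,i}\\I\end{pmatrix}.
\end{align*}
Then $\bar S_n\succeq0$, and its upper-left block has trace at most $\frac1n\sum_i\E\|\vx_i\|^2\le P$. By \eqref{eq:channel} and \eqref{eq:kalman},
\begin{align}\label{eq:step}
\begin{pmatrix}\vhs_{i+1}\\ \vy_i\end{pmatrix}=T\begin{pmatrix}\vx_i\\ \vhs_i\end{pmatrix}+D_i\ve_i.
\end{align}
Here $\ve_i$ is independent of $(\theta,\vz^{i-1})$, which determines $(\vx_i,\vhs_i,\vy^{i-1})$. Compare the error covariances of the vector \eqref{eq:step} given $\vy^i$ and given $\vy^{i-1}$. The first fact in \eqref{eq:facts} gives
\begin{align*}
\diag(\hS_{i+1},0)\preceq TS_iT^T+D_i\Psi_iD_i^T.
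\end{align*}
Average over $i$. As $\hS_1=0$ and $\hS_{n+1}\succeq0$, we get
\begin{align*}
\Omega(\bar S_n,\Psi)\succeq D\Psi D^T-\frac1n\sum_{i=1}^nD_i\Psi_iD_i^T.
\end{align*}
The right side tends to zero by Assumption~\ref{as}. So $\bar S_n\in\mathcal S_{\delta_n}$ for some $\delta_n\to0$.

Next, \eqref{eq:step} shows that $h(\vy_i|\vy^{i-1},\theta)=h(\ve_i)$ and $\cov(\vy_i|\vy^{i-1})=T_yS_iT_y^T+\Psi_i$. The second fact in \eqref{eq:facts} and the concavity of $\log\det$ give
\begin{align}\label{eq:info}
\frac1nI(\theta;\vy^n)\le\frac12\log\det\Big(T_y\bar S_nT_y^T+\frac1n\sum_{i=1}^n\Psi_i\Big)-\frac1{2n}\sum_{i=1}^n\log\det\Psi_i.
\end{align}
Now take a sequence of codes achieving a rate $R$. By Fano's inequality, the left side of \eqref{eq:info} is at least $R-o(1)$. By Lemma~\ref{lem:set}, a subsequence of $\bar S_n$ converges to some $S$, and $S\in\mathcal S_0$ because $\delta_n\to0$. Along this subsequence the right side of \eqref{eq:info} tends to $\varphi(S,\Psi)$.
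\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We have $\bar\vz_i=H(\vs_i-\vq^z_i)+\vv_i$ and $\vs_{i+1}-\vq^z_{i+1}=A(\vs_i-\vq^z_i)+G\vw_i-K_p\vv_i$. So $\bar\vz_i$ is $HA^{i-1}\vs_1$ plus a fixed linear function of the disturbances. If $\Sigma_1$ equals the fixed point $\Sigma$, then $\vq^z_i$ is the Kalman estimate, and the $\bar\vz_i$ are its i.i.d.\ $N(0,\Psi)$ innovations. Changing $\Sigma_1$ affects only the contribution of $\vs_1$. In general, therefore,
\begin{align*}
\cov(\bar\vz_{t+1},\ldots,\bar\vz_{t+n})=I_n\otimes\Psi+O(\Sigma_1-\Sigma)O^T,
\end{align*}
where $O$ has block rows $HA^t,\ldots,HA^{t+n-1}$. Finally, $\|O\|^2\le\sum_{j\ge t}\|HA^j\|^2\to0$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
If $P=0$, then \eqref{eq:series} forces $S=0$ and there is nothing to prove. Let $P>0$. Fix $\epsilon\in(0,1)$, put $\Psi'=\Psi+\epsilon I$, and take $R<R'<\varphi(S,\Psi')$. Split a long block of length $N$ into a prefix of length $t=\lceil\epsilon N\rceil$ and $n=N-t$ further uses.

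\emph{The random code.} For each of $\lceil e^{nR}\rceil$ messages, draw an independent codeword $\vm^n$ as in \eqref{eq:policy}. Independently, draw one zero-mean Gaussian dither $\vzeta^n$ with covariance $I_n\otimes\Psi'-\cov(\bar\vz_{t+1},\ldots,\bar\vz_{t+n})$. This matrix is positive semidefinite by Lemma~\ref{lem:noise}. The codewords and the dither are part of the code, so both terminals know them.

The encoder reads $\vsig_1$ from the codeword of its message. It stays silent for $t-d$ steps and then sends the $d$ blocks of $\mathcal C^\dagger\vsig_1$. Almost surely $\vsig_1\in\range(\hS)\subseteq\range(\mathcal C)$ by Lemma~\ref{lem:set}, so \eqref{eq:whitened} gives $\vxi_{t+1}=\vsig_1$. The expected energy of the prefix is a constant $c$ that does not depend on $N$.

The decoder discards $\bar\vy^t$ and forms $\vty_i=\bar\vy_{t+i}+\vzeta_i$ for $i=1,\ldots,n$. After a time shift by $t$, this is exactly the channel \eqref{eq:ideal} with initial state $\vsig_1$. Its noise $\veta_i=\bar\vz_{t+i}+\vzeta_i$ is i.i.d.\ $N(0,\Psi')$, independent of the codewords, and known to the encoder one step later. The encoder runs \eqref{eq:policy}, and Lemma~\ref{lem:policy} applies. In particular, for large $N$ each message has expected total energy at most $c+nP\le(1-\epsilon/2)NP$.

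\emph{Decoding.} Let $\imath=\log\big(f(\vty^n|\vm^n)/f(\vty^n)\big)$, where $f$ denotes the densities in Lemma~\ref{lem:policy}. They are nondegenerate Gaussian densities, since $h(\vty^n|\vm^n)=h(\veta^n)$ is finite. The decoder looks for a unique codeword with $\imath>nR'$.

For the transmitted codeword, the two quadratic forms in $\imath$ give $\imath=I(\vm^n;\vty^n)+\frac12(\chi_1-\chi_2)$, where each $\chi_j$ is chi-squared with $np$ degrees of freedom. Thus $\imath$ has mean at least $n\varphi(S,\Psi')$ and variance at most $2np$. Any other codeword is independent of $\vty^n$, and so has $\E[e^{\imath}]=1$. By the inequalities of Chebyshev and Markov, the error probability of each message, averaged over the code, is at most
\begin{align*}
\lambda_N\triangleq\frac{2p}{n\,(\varphi(S,\Psi')-R')^2}+e^{-n(R'-R)}\longrightarrow0.
\end{align*}

\emph{Fixing the code.} Given the codewords and the dither, call a message good if its expected energy is at most $NP$ and its error probability is at most $\sqrt{\lambda_N}$. By Markov's inequality, each message is good with probability at least $\epsilon/2-\sqrt{\lambda_N}$, which exceeds $\epsilon/4$ for large $N$. Hence some realization has at least $(\epsilon/4)e^{nR}$ good messages. Keeping only these gives a deterministic code that meets the power constraint and has vanishing error probability. So $C_{fb}(P)\ge(1-\epsilon)R$. Let $R\uparrow\varphi(S,\Psi')$ and then $\epsilon\downarrow0$.
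\end{proof}

\section{Conclusions}
The second LMI in Theorem~\ref{th:main} can be used as it stands in both directions. Every code satisfies it asymptotically on average, and every solution of it defines a stationary policy. The resulting codes meet the power constraint for each message and have vanishing maximal error probability, so the formula also holds under these stricter conventions. They are random codes, and we do not recover the explicit scalar schemes of \cite{SKH,FS} or their doubly-exponential error decay.

The proof also explains why Riccati equality is not needed. If the Schur complement of the lower-right block of $\Omega(S,\Psi')$ is zero, then $\vom_i$ is a linear function of $\vnu_i$. By \eqref{eq:mu}, the decoder can then compute $\vmu_i$, and $\vsig_i$ is its error in estimating the state, as in the policy of \cite{SKH}. Otherwise the remainders act as side information that the decoder lacks, and withholding it can only increase the output entropy.

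\end{document}
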